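\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{notation}{Notation}

\def\h{\mathcal H}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\Q{\mathcal Q}

\begin{document}
\title{Avoiding long Berge cycles, one short proof \\ for $k=r+1$ and $k=r+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ergemlidze, Gy\H{o}ri, Methuku, Salia, Tompkins and Zamora found sharp bounds on the size of an $r$-uniform hypergraph whose Berge cycles are all shorter than $k$, for $k=r+1$ and $k=r+2$, and described the hypergraphs attaining them. We prove both bounds and both descriptions by a single short argument, valid for every $r\ge3$. The only result used without proof is Hall's theorem.
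\end{abstract}

An \emph{$r$-graph} $\h$ consists of a finite vertex set and a family of distinct $r$-element subsets of it, called hyperedges. We write $e(\h)$ for the number of hyperedges, and $K_m^r$ for the complete $r$-graph on $m$ vertices.

\begin{defi}
A \emph{Berge path} of length $l$ is a sequence $v_1e_1v_2\ldots v_le_lv_{l+1}$ of distinct vertices $v_i$ and distinct hyperedges $e_i$ in which consecutive terms are incident. A \emph{Berge cycle} of length $l\ge2$ is defined in the same way, except that $v_{l+1}=v_1$.
\end{defi}

\begin{notation}
The \emph{2-shadow} $\partial_2\h$ is the graph on the vertices of $\h$ in which two vertices are adjacent when some hyperedge contains both. Connectivity and components of $\h$ refer to this graph, so an isolated vertex is a component. We abbreviate $S\setminus\{v\}$ to $S-v$.

Following \cite{KL,GLSZ}, we call an $r$-graph $\h$ an \emph{$(r+1,t)$-block tree} if $\partial_2\h$ is connected and each of its blocks is a copy of $K_{r+1}$ containing exactly $t$ hyperedges of $\h$. A single vertex counts as a block tree with no blocks.
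\end{notation}

\section{Background and results}

Erd\H{o}s and Gallai \cite{EG} bounded the number of edges in graphs without long paths and in graphs without long cycles. Their path theorem was carried over to Berge paths by Gy\H{o}ri, Katona and Lemons \cite{GKL}, apart from paths of length $r+1$, which were handled by Davoodi, Gy\H{o}ri, Methuku and Tompkins \cite{DGMT}. For cycles, F\"uredi, Kostochka and Luo obtained the following bound.

\begin{thm}[F\"uredi, Kostochka, Luo \cite{FKL}]
If $k\ge r+3\ge6$ and all Berge cycles of an $n$-vertex $r$-graph $\h$ are shorter than $k$, then $e(\h)\le\frac{n-1}{k-2}\binom{k-1}{r}$.
\end{thm}

They conjectured that the bound remains true for $k=r+2$. The range $k<r$ was treated by Kostochka and Luo \cite{KL}, and exact values for $k\le r$ are due to Gy\H{o}ri, Lemons, Salia and Zamora \cite{GLSZ}. The two values in between, and with them the conjecture, were settled in \cite{EGMSTZ}. We state the two main theorems of that paper together, writing $t=k-1$.

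\begin{thm}[Ergemlidze, Gy\H{o}ri, Methuku, Salia, Tompkins, Zamora \cite{EGMSTZ}]
\label{main}
Let $r\ge3$, $n\ge1$ and $t\in\{r,r+1\}$. If an $n$-vertex $r$-graph $\h$ has no Berge cycle longer than $t$, then
\[
e(\h)\le\frac tr(n-1),
\]
with equality if and only if $\h$ is an $(r+1,t)$-block tree.
\end{thm}

Thus for $k=r+1$ the bound is $n-1$, and each block of an extremal hypergraph carries $r$ hyperedges. For $k=r+2$ the bound is $\frac{r+1}{r}(n-1)$, and each block carries a $K_{r+1}^r$. Block trees do satisfy the hypothesis, since all hyperedges of a Berge cycle of length at least three lie in one block.

The purpose of this note is to give a simpler proof of Theorem \ref{main}. Its starting point comes from \cite{EGMSTZ}: match vertices with hyperedges, take a longest path that follows such a matching, and rotate its end in the manner of P\'osa \cite{Posa}. In \cite{EGMSTZ} the rotations place $t-1$ hyperedges in a set $S$ of $r+1$ vertices. The rest of that proof uses a reduction for cut-hyperedges, two lemmas on Berge paths inside $S$, and 2-connectivity arguments that produce a block to contract. The two values of $k$ are treated separately, and for $k=r+1$ the case $r=3$ needs its own analysis of further kinds of blocks.

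Two observations replace these steps. First, the rotated paths already force a $t$-th hyperedge into $S$. This holds for both values of $k$, and $r=3$ costs just one more explicit path. Second, there is no need to prove that $S$ is a block. Deleting the hyperedges that meet $S$ in two or more vertices and counting components gives the bound and the case of equality at once.

The result on paths of length $r+1$ from \cite{DGMT}, with the description of equality given in \cite{EGMSTZ}, also follows quickly from the two lemmas below.

\begin{cor}
Let $r\ge3$. An $n$-vertex $r$-graph without a Berge path of length $r+1$ has at most $n$ hyperedges, and it has exactly $n$ if and only if all its components are copies of $K_{r+1}^r$.
\end{cor}

\begin{proof}
Consider a component with at least as many hyperedges as vertices. It has no Berge cycle longer than $r+1$, so Lemma \ref{dense} with $t=r+1$ gives a $K_{r+1}^r$ in it, on a set $S$. A hyperedge with vertices both inside and outside $S$ would extend a path from Lemma \ref{path} to length $r+1$. Hence the component is this $K_{r+1}^r$. Now sum over the components.
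\end{proof}

\textbf{Structure of the paper:} Section \ref{sec:lemmas} contains the two lemmas, and Section \ref{sec:proof} derives Theorem \ref{main} from them.

\section{Basic Lemmas}
\label{sec:lemmas}

The first lemma appears in \cite{EGMSTZ}, where it is proved with Hall's theorem, and a more general form is proved by induction in \cite{GLSZ}. Here we simply write the path down.

\begin{lem}
\label{path}
Let $r\ge3$, and let $r$ distinct $r$-subsets of an $(r+1)$-set $S$ be given. Then any two distinct vertices $u,v\in S$ are the ends of a Berge path of length $r$ formed by these sets.
\end{lem}

\begin{proof}
Let $S-z$ be the one $r$-subset that is not given. By symmetry we may assume $z\ne v$, so we can list $S$ as $u=u_0,u_1,\ldots,u_r=v$ with $z\in\{u_0,u_1\}$. For $1\le i\le r-1$, join $u_{i-1}$ to $u_i$ by $S-u_{i+1}$. The remaining given set is $S-u_0$ or $S-u_1$, and it joins $u_{r-1}$ to $u_r$ because $r\ge3$.
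\end{proof}

A \emph{system of distinct representatives} (SDR) of a family $\F$ of sets assigns to each member one of its elements, with no element used twice. Hall's theorem \cite{Hall} says that a finite family $\F$ has an SDR if $|\bigcup\F'|\ge|\F'|$ for every $\F'\subseteq\F$. In the next proof it is convenient to let paths end with a hyperedge, like the semi-paths of \cite{GLSZ}.

\begin{lem}
\label{dense}
Let $r\ge3$, $t\in\{r,r+1\}$ and $d=r+1-t$. Suppose that an $r$-graph $\h$ has $n\ge2$ vertices, at least $n-d$ hyperedges, and no Berge cycle longer than $t$. Then some set of $r+1$ vertices contains $t$ hyperedges of $\h$.
\end{lem}

\begin{proof}
Choose a minimal non-empty family $\F$ of hyperedges whose union $W$ satisfies $|W|\le|\F|+d$. The family of all hyperedges shows that one exists, and $|\F|\ge2$ because $r>1+d$. By minimality, $|\bigcup\F'|\ge|\F'|+d+1$ for every non-empty $\F'\subsetneq\F$. Taking $|\F'|=|\F|-1$ gives $|W|=|\F|+d$. So $\F$ has an SDR by Hall's theorem, and every SDR leaves exactly $d$ vertices of $W$ unused.

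Call a sequence $v_1e_1v_2e_2\ldots v_le_l$ \emph{good} if the $e_i$ are distinct members of $\F$, consecutive terms are incident, and some SDR of $\F$ assigns $v_i$ to $e_i$ for all $i$. Fix a longest good sequence together with such an SDR, and let $X$ be the set of the $d$ unused vertices of $W$. Put
\[
a=\max\{1,\,l-t+1\},\qquad S=\{v_a,\ldots,v_l\}\cup X.
\]
Then $|S|\le t+d=r+1$, and the vertices of $W\setminus S$ are exactly the representatives of the members of $\F$ other than $e_a,\ldots,e_l$.

By a \emph{tail} we mean a sequence $u_af_a\ldots u_lf_l$, with consecutive terms incident, in which $u_a=v_a$, the $u_i$ are distinct vertices of $S$, and $f_a,\ldots,f_l$ is a permutation of $e_a,\ldots,e_l$. In particular, $v_ae_a\ldots v_le_l$ is a tail.

\begin{claim}
\label{tail}
Every tail $u_af_a\ldots u_lf_l$ has $f_l\subseteq S$. Moreover, $f_i\subseteq S$ whenever $u_i\in f_l$.
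\end{claim}

\begin{proof}
Assigning $u_i$ to $f_i$ for $a\le i\le l$, and keeping all other representatives, gives another SDR. Hence $\P=v_1e_1\ldots v_{a-1}e_{a-1}u_af_a\ldots u_lf_l$ is also a longest good sequence. Suppose $w\in f_l\setminus S$, and let $e$ be the hyperedge represented by $w$. If $e$ is not on $\P$, then $\P we$ is a longer good sequence. Otherwise $w=v_i$ for some $i<a$, so $i\le l-t$, and $f_l$ closes a Berge cycle of length $l-i+1>t$. Both are impossible, so $f_l\subseteq S$.

If $u_i\in f_l$ and $i<l$, then the \emph{rotation at $u_i$},
\[
u_af_a\ldots u_i\;f_l\,u_l\,f_{l-1}\,u_{l-1}\ldots u_{i+1}\,f_i,
\]
is a tail ending with $f_i$. Therefore $f_i\subseteq S$.
\end{proof}

Since $e_l\subseteq S$, it contains at least $r-d=t-1$ of the vertices $v_a,\ldots,v_l$. By Claim \ref{tail}, at least $t-1\ge2$ of the hyperedges $e_a,\ldots,e_l$ lie in $S$. This forces $|S|=r+1$, so the list $e_a,\ldots,e_l$ has exactly $t$ members. We show that all of them lie in $S$.

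Suppose $e_j\not\subseteq S$, where $a\le j<l$. Claim \ref{tail} then says that
\begin{equation}
\label{miss}
\text{the last hyperedge of any tail is $S-y$, where $y$ is the vertex just before $e_j$ in that tail.}
\end{equation}
In particular $e_l=S-v_j$, so we may rotate $v_ae_a\ldots v_le_l$ at every $v_i$ with $a\le i<l$ and $i\ne j$. The resulting tail ends with $e_i$, and the vertex just before $e_j$ is $v_j$ if $i>j$ and $v_{j+1}$ if $i<j$. By \eqref{miss}, each of the $t-1$ hyperedges $e_i$ with $a\le i\le l$ and $i\ne j$ equals $S-v_j$ or $S-v_{j+1}$. Hyperedges are distinct, so $t=3$ and both sets occur. But then $r=3$, the set $X$ consists of one vertex $x$, and
\[
v_a,\ \ S-v_{j+1},\ \ x,\ \ S-v_j,\ \ v_{j+1},\ \ e_j
\]
is a tail ending with $e_j$. This contradicts Claim \ref{tail}.
\end{proof}

\section{Proof of Theorem \ref{main} ($k=r+1$ and $k=r+2$)}
\label{sec:proof}

Every hyperedge lies in exactly one block of the 2-shadow. So an $(r+1,t)$-block tree with $b$ blocks has $br+1$ vertices and $bt$ hyperedges, and it attains the bound. It remains to show that if $\h$ has no Berge cycle longer than $t$ and $e(\h)\ge\frac tr(n-1)$, then $\h$ is an $(r+1,t)$-block tree. We argue by induction on $n$, the case $n=1$ being trivial.

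Let $n\ge2$. Then $e(\h)\ge n-1$, and the inequality is strict if $t=r+1$. By Lemma \ref{dense} we can fix a set $S$ of $r+1$ vertices and $t$ hyperedges contained in it, which we call \emph{inner}. Let $h_1,\ldots,h_q$ be the other hyperedges with at least two vertices in $S$. If $t=r$, then $q=0$, since any $h_i$ would close a path from Lemma \ref{path} into a Berge cycle of length $r+1$. If $t=r+1$, then every $r$-subset of $S$ is inner. So in either case we can pick $w_i\in h_i\setminus S$ for each $i$.

Obtain $\h'$ from $\h$ by deleting the inner hyperedges and $h_1,\ldots,h_q$, keeping all vertices. Let $L$ be the list consisting of the $r+1$ vertices of $S$ followed by $w_1,\ldots,w_q$.

\begin{claim}
\label{apart}
The $r+1+q$ terms of $L$ lie in pairwise different components of $\h'$.
\end{claim}

\begin{proof}
If not, let $\Q$ be a shortest Berge path in $\h'$ joining two terms of $L$, where length zero is allowed if $w_i=w_j$ for some $i\ne j$. No internal vertex of $\Q$ is in $S$. For each of the two terms that is some $w_i$, extend $\Q$ at that end through $h_i$ to a vertex of $h_i\cap S$. As $|h_i\cap S|\ge2$, we can keep the two ends distinct.

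We now have a Berge path between two vertices of $S$ with no internal vertex in $S$ and no inner hyperedge. Its length is at least two, because no $w_i$ is in $S$ and no hyperedge of $\h'$ has two vertices in $S$. Joining its ends by Lemma \ref{path} gives a Berge cycle of length at least $r+2>t$, a contradiction.
\end{proof}

Thus $\h'$ has $c\ge r+1+q$ components, each with fewer than $n$ vertices. Applying the induction hypothesis to each of them, we get
\[
e(\h)=t+q+e(\h')\le t+q+\frac tr(n-c)\le\frac tr(n-1)-\frac{q(t-r)}{r}\le\frac tr(n-1).
\]
By our assumption on $e(\h)$, equality holds throughout. Hence $q=0$ (for $t=r$ this was shown above), $c=r+1$, and every component of $\h'$ is an $(r+1,t)$-block tree. By Claim \ref{apart}, each component contains exactly one vertex of $S$. Every pair in $S$ is covered by an inner hyperedge, since at most two of these $t\ge3$ hyperedges can fail to contain it. So $\h$ consists of the block $S$, which is a $K_{r+1}$ in $\partial_2\h$ and contains exactly $t$ hyperedges, with disjoint $(r+1,t)$-block trees attached at its vertices. Therefore $\h$ is an $(r+1,t)$-block tree. \qed

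\begin{thebibliography}{9}

\bibitem{DGMT} A. Davoodi, E. Gy\H{o}ri, A. Methuku, C. Tompkins. An Erd\H{o}s--Gallai type theorem for uniform hypergraphs. \emph{European J. Combin.} 69 (2018), 159--162.

\bibitem{EG} P. Erd\H{o}s, T. Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{EGMSTZ} B. Ergemlidze, E. Gy\H{o}ri, A. Methuku, N. Salia, C. Tompkins, O. Zamora. Avoiding long Berge cycles, the missing cases $k=r+1$ and $k=r+2$. \emph{Combin. Probab. Comput.} 29 (2020), 423--435. Our description of the proof refers to arXiv:1808.07687.

\bibitem{FKL} Z. F\"uredi, A. Kostochka, R. Luo. Avoiding long Berge cycles. arXiv:1805.04195 (2018).

\bibitem{GKL} E. Gy\H{o}ri, G. Y. Katona, N. Lemons. Hypergraph extensions of the Erd\H{o}s--Gallai theorem. \emph{European J. Combin.} 58 (2016), 238--246.

\bibitem{GLSZ} E. Gy\H{o}ri, N. Lemons, N. Salia, O. Zamora. The structure of hypergraphs without long Berge cycles. \emph{J. Combin. Theory Ser. B} 148 (2021), 239--250.

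\bibitem{Hall} P. Hall. On representatives of subsets. \emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{KL} A. Kostochka, R. Luo. On $r$-uniform hypergraphs with circumference less than $r$. arXiv:1807.04683 (2018).

\bibitem{Posa} L. P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
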